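\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, fullpage, natbib}
\usepackage{algorithm, algpseudocode}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\F}{\mathrm{F}}
\allowdisplaybreaks

\title{Universal Spectral Estimation for High-dimensional Time Series without Stability or Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
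Fixed-sample theory for high-dimensional spectral density matrices has been developed one model at a time, and it relies on short memory and on bounds for the eigenvalues of the spectrum. We show that estimation needs neither. Define the size of a spectral density as the number of coefficients in the smallest linear network that computes it, with delays, feedback and hidden nodes allowed. We construct one estimator which, from $n$ observations of a $p$-variate series, has integrated relative squared error of order $s\log(np)/n$ at every spectral density of size $s$. This is the minimax rate when $p$ is polynomial in $n$. For Gaussian series the constant is absolute. The estimator satisfies an oracle inequality under misspecification, covers a class of nonlinear series, and tolerates adversarial outliers. Sparse inverse spectra, sparse VARMA and state-space models, dynamic factors of any strength, unit roots and long memory are special cases. The main step is a theorem that every algebraic covariance model can be learned from a single observation, however ill-conditioned it is. The estimator is not computationally efficient.
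\end{abstract}

\section{Introduction}\label{sec-intro}

The spectral density matrix records how the variances and covariances of a multivariate time series are distributed over frequencies, and the zeros of its inverse define the graph of conditional relationships between the components \citep{Dahlhaus00}. When the dimension $p$ is comparable to or larger than the length $n$, neither matrix can be estimated without some structure. The basic questions are which structures make estimation possible, at what rate, and what else must be assumed about the series.

\cite{Fiecas19} sought a fixed-sample result that would support a wide range of high-dimensional models. They bounded the entrywise error of the smoothed periodogram under the functional dependence of \cite{Wu05}, and deduced a bound for a sparse estimator of the inverse. Later work has sharpened the entrywise bounds and treated further structures. It includes sparse spectra \citep{Sun18, ZhangWu21}, sparse inverses \citep{Deb24, Krampe25, Deb26, Wang26}, and low rank plus sparse spectra \citep{Barigozzi24}. Each structure has its own estimator. The bounds require short memory, and they deteriorate with the extreme eigenvalues of the spectrum or with related constants, as in the time domain theory of \cite{Basu15}. They therefore say little about series with sharp spectral peaks, near unit roots or nearly collinear components.

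Such conditions have been removed in particular settings. Least squares identifies a fully observed autoregression without mixing when $n$ exceeds $p$ \citep{Simchowitz18}. For independent Gaussian vectors, a sparse graph can be recovered \citep{Misra20}, and a model on a known graph can be learned in total variation \citep{Devroye20}, without a condition number. Likelihood arguments need no mixing \citep{Barron91, Ziemann24}, but they apply to finite classes, and discretising a model brings back bounds on its parameters and conditioning. For scalar Gaussian series there are oracle inequalities \citep{Comte01} and Bayesian rates under long memory \citep{Rousseau12}. \cite{Dagan21} learn general classes of Ising models from one sample, under a bound on the interactions.

The aim of this paper is a general theory in which the number of parameters alone controls the error. There are three main contributions.

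First, we prove that any covariance model for a vector in $\R^N$ that is parametrised by rational functions of degree $D$ in $s$ variables can be learned from one observation. The relative squared error is $O\{s\log(DN)\}$, with no compactness or eigenvalue condition (Theorem~\ref{thm-key}). The estimator is built from pairwise tests, following the $\rho$-estimators of \cite{Baraud17} and \cite{Baraud18} for independent data. The new ingredient is a test between two arbitrary covariances that is a bounded quadratic form under both and is rational in the parameters. The test statistics can then be counted by sign patterns, a device used in learning theory by \cite{Goldberg95}.

Second, we obtain one estimator $\widehat f$ of the spectral density $f$ such that
\[
\E\,\mathcal L(\widehat f,f)\le C\inf_g\Bigl\{\mathcal B(f,g)+\frac{\{\size(g)+k\}\log(2np)}{n}\Bigr\}
\]
(Theorem~\ref{thm-main}). Here $\mathcal L$ and $\mathcal B$ are integrated relative squared errors, $g$ ranges over all rational spectral densities, and $k$ is the unknown number of corrupted entries in the data. For Gaussian series $C$ is absolute, and $f$ is only assumed to be non-singular almost everywhere. The rate is optimal, including the logarithm, even among well-conditioned series (Theorem~\ref{thm-lower}). In this loss, therefore, ill-conditioning has no statistical cost.

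Third, size behaves additively under the operations used to build models. Rates for the usual models, and for combinations of them, follow by counting coefficients (Propositions~\ref{prop-models} and~\ref{prop-pc}).

These are results on what is statistically possible. Our estimator searches over exponentially many models. Its error is integrated over frequencies, whereas several of the papers above give uniform bounds for practical estimators. Our condition on non-Gaussian series concerns all coordinates jointly, and is not implied by coordinatewise functional dependence.

Section~\ref{sec-method} constructs the estimator, Section~\ref{sec-theory} states the main theorems, and Section~\ref{sec-examples} applies them. All proofs are in the Appendix.

\section{Methodology}\label{sec-method}

\subsection{Framework and notation}\label{sec-framework}

Let $\bX_1,\ldots,\bX_n\in\R^p$, with $n\ge2$, be stacked into $\bX\in\R^N$, where $N=np$. We call the coordinates of $\R^N$ \emph{cells}. Frequencies $\omega$ lie in $[-1/2,1/2]$, integrals without limits are over this interval, and $z=\exp(-\imath2\pi\omega)$. A real sequence $v=(v_t)$ is identified with the function $v(z)=\sum_tv_tz^t$, and elements of $\R^N$ are sequences supported on $1\le t\le n$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_\F$ for the Frobenius norm, and $A^*$ and $A^+$ for the adjoint and the pseudoinverse. Unless stated otherwise, $c$ and $C$ denote positive absolute constants.

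For positive definite matrices $A$ and $A'$, let $\lambda_i$ be the eigenvalues of $A'^{-1}A$ and put
\[
\delta^2(A,A')=\sum_i\Bigl(\frac{\lambda_i-1}{\lambda_i+1}\Bigr)^2,\qquad \beta(A,A')=\sum_i(\sqrt{\lambda_i}-1)^2 .
\]
The loss and the approximation error for $p\times p$ spectral densities are
\[
\mathcal L(f,g)=\int\delta^2\{f(\omega),g(\omega)\}\,d\omega,\qquad \mathcal B(f,g)=\int\beta\{f(\omega),g(\omega)\}\,d\omega .
\]
When the $\lambda_i$ are near one, both are comparable to $\int\|g^{-1/2}fg^{-1/2}-I\|_\F^2$. The loss is symmetric and at most $p$, so $\mathcal L/p$ is the error per series. It is unchanged if both densities are inverted, or if the same invertible filter is applied to both.

A \emph{realisation} of a real rational matrix function $F(z)$ is a real square pencil $\Phi(z)=\Phi_0+z\Phi_1$, with $\det\Phi\not\equiv0$, such that $F$ is a submatrix of $\Phi^{-1}$. This is a descriptor form in the sense of linear systems theory: a network of linear equations with unit delays, in which only some nodes are observed. Let $s(\Phi)$ be the total number of non-zero entries of $\Phi_0$ and $\Phi_1$, and define
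\[
\size(F)=\min\{s(\Phi):\ \Phi\text{ is a realisation of }F\}.
\]
The dimension $q$ of $\Phi$ is at most $s(\Phi)$. After permuting rows and columns, $F$ is the upper left block of $\Phi^{-1}$. A \emph{rational spectral density} is a real rational $p\times p$ function that is Hermitian positive definite for almost every $\omega$. Poles and zeros on the unit circle are allowed.

\subsection{The Universal Spectral Estimator}

A \emph{candidate} is a pair $\gamma=(\Phi,O)$. Here $s(\Phi)\le N$, the upper left $p\times p$ block $g_\Phi$ of $\Phi^{-1}$ is a rational spectral density, and $O$ is a set of cells to be ignored. Section~\ref{sec-filters} attaches to each candidate an $N\times N$ precision matrix $K_\gamma$, and Section~\ref{sec-test} defines a statistic $T$ that compares two precision matrices. Algorithm~\ref{alg-1} selects the candidate against which there is least evidence. Its only input besides the data $\bY$ is the concentration constant $\kappa$ of Assumption~\ref{assump-1}, which is absolute for Gaussian series.

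\begin{algorithm}[htbp]
\begin{algorithmic}
\Procedure{USE}{$\bY\in\R^N$, $\kappa$}
\For{each candidate $\gamma=(\Phi,O)$}
\State $\pen(\gamma)\leftarrow4100\,\kappa^2\{s(\Phi)+|O|\}\log(2N)$
\EndFor
\For{each candidate $\gamma$}
\State $\Upsilon(\gamma)\leftarrow\sup_{\gamma'}\{T(K_{\gamma'},K_\gamma;\bY)-\pen(\gamma')\}+\pen(\gamma)$
\EndFor
\State choose $\widehat\gamma=(\widehat\Phi,\widehat O)$ with $\Upsilon(\widehat\gamma)\le\inf_\gamma\Upsilon(\gamma)+1$
\State \textbf{return} $\widehat f=g_{\widehat\Phi}$
\EndProcedure
\caption{Universal Spectral Estimation.}\label{alg-1}
\end{algorithmic}
\end{algorithm}

We have not optimised the numerical constant. All sets and maps in the algorithm are semi-algebraic, so $\widehat\gamma$ can be chosen as a semi-algebraic, hence measurable, function of $\bY$.

\subsection{Exact whitening filters}\label{sec-filters}

Fix a candidate $\gamma=(\Phi,O)$ and write $g=g_\Phi$. Let $\mathcal V_\gamma$ be the space of $v\in\R^N$ that vanish on $O$ and satisfy
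\begin{equation}\label{eq-filter}
\Phi(z)u(z)=\begin{pmatrix}v(z)\\0\end{pmatrix}\quad\text{for some }u(z)=\sum_{t=1}^{n-1}u_tz^t,\quad u_t\in\R^q .
\end{equation}
For such $v$, the function $gv$ consists of the first $p$ coordinates of $u$, and so is a polynomial. Hence $\langle v,v'\rangle_g=\int v^*gv'$ is a finite inner product on $\mathcal V_\gamma$, even if $g$ is not integrable. Take an orthonormal basis $v_1,\ldots,v_m$ for this inner product, let $W_\gamma$ have rows $v_j^\top$, and put
\[
K_\gamma=W_\gamma^\top W_\gamma .
\]
This matrix does not depend on the basis. If the series has spectral density $g$, then $W_\gamma\bX$ has identity covariance. At most $q+|O|$ dimensions are discarded, and they contain the boundary effects and the ignored cells.

\subsection{A bounded test between two precision matrices}\label{sec-test}

Let $K$ and $K'$ be positive semidefinite, and let $R=K+K'$. For $y\in\R^N$ define
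\[
T(K,K';y)=y^\top KR^+K'R^+(K'-K)y-\tfrac12\tr\{R^+(K'-K)\},
\]
and extend $\delta$ by $\delta^2(K,K')=\tr[\{R^+(K'-K)\}^2]$. Both expressions are unchanged if $R^+$ is replaced by another generalised inverse of $R$. Choose an invertible $S$ with $S^\top KS=\diag(a_i)$, $S^\top K'S=\diag(b_i)$ and $a_i+b_i\in\{0,1\}$. With $\widetilde y=S^{-1}y$ and $h_i=b_i-a_i$,
\begin{equation}\label{eq-diag}
T(K,K';y)=\sum_ih_i\bigl(a_ib_i\widetilde y_i^{\,2}-\tfrac12\bigr),\qquad\delta^2(K,K')=\sum_ih_i^2 .
\end{equation}
Thus $T$ is antisymmetric in $(K,K')$. If $y$ has second moment matrix $K^{-1}$, then $\E T=\delta^2(K,K')/2$. Moreover, the coefficient of the standardised square $a_i\widetilde y_i^{\,2}$ is $h_ib_i$, which lies in $[-1,1]$ however different the two matrices are.

The likelihood has no such property, and it cannot replace $T$. If $p>n$, there is always a non-zero $u\in\R^p$ with $u^\top\bX_t=0$ for all $t\le n$. The constant spectral densities $(I+\tau uu^\top)^{-1}$ have size $O(p)$, and their Gaussian likelihood tends to infinity with $\tau$. No finite penalty on size prevents this.

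\section{Theory}\label{sec-theory}

For $\kappa\ge1$, call a random vector $\zeta$ \emph{$\kappa$-concentrated} if it satisfies the Hanson--Wright inequality
\begin{equation}\label{eq-HW}
\mathbb P\bigl\{|\zeta^\top A\zeta-\tr A|>\kappa(\|A\|_\F\sqrt x+\|A\|x)\bigr\}\le2e^{-x}
\end{equation}
for all symmetric $A$ and all $x>0$. The property passes to $U\zeta$ whenever $UU^\top=I$.

\begin{assumption}\label{assump-1}
There are a centred sequence $\{\xi_t\}_{t\in\mathbb Z}$ in $\R^{p'}$, uncorrelated with identity covariance, and a measurable $p\times p'$ function $\Psi$ with $\Psi(-\omega)=\overline{\Psi(\omega)}$, such that $f=\Psi\Psi^*$ is positive definite almost everywhere. Writing $\xi[w]=\sum_tw_t^\top\xi_t$ for real square summable $w$, we assume:
\begin{itemize}
\item $v^\top\bX=\xi[\Psi^*v]$ almost surely, for every $v\in\R^N$ with $\Psi^*v\in L^2$;
\item $(\xi[w_1],\ldots,\xi[w_m])^\top$ is $\kappa$-concentrated for all orthonormal $w_1,\ldots,w_m$.
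\end{itemize}
\end{assumption}

The first condition says that the series is a linear filter of $\xi$ with spectral density $f$. The filter need not be causal, bounded or continuous. Assumption~\ref{assump-1} holds in the following cases.
\begin{itemize}
\item[(i)] Every centred stationary Gaussian series with an almost everywhere non-singular spectral density. Here $\kappa$ is absolute.
\item[(ii)] Every linear filter of shocks with independent sub-Gaussian entries, provided $f$ is non-singular almost everywhere. Here $\kappa$ depends only on the sub-Gaussian norm \citep{Rudelson13}.
\item[(iii)] Every such filter of a centred nonlinear series $U_t=G(\ldots,e_{t-1},e_t)$. Here the $e_t$ are independent standard Gaussian vectors, $\|G(x)-G(x')\|\le\sum_{j\ge0}a_j\|x_{-j}-x'_{-j}\|$ with $A=\sum_ja_j<\infty$, and $U$ has spectral density $f_U\succeq\mu I$. Take $\xi$ to be $U$ filtered by $f_U^{-1/2}$. By Young's inequality, $(\xi[w_j])_j$ is an $A\mu^{-1/2}$-Lipschitz function of the Gaussian innovations. The Hanson--Wright inequality of \cite{Adamczak15} then gives $\kappa=C\max(1,A^2/\mu)$.
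\item[(iv)] Integrated series with arbitrary initial values. Suppose that applying a matrix polynomial $a$ in the lag operator gives one of the series above, with filter $\Psi_0$ and spectral density bounded below, and that all zeros of $\det a$ lie on the unit circle. Take $\Psi=a^{-1}\Psi_0$. If $\Psi^*v\in L^2$, then $(a^*)^{-1}v$ is a Laurent polynomial, so $v^\top\bX$ is a finite linear combination of the differenced series.
\end{itemize}

\begin{assumption}\label{assump-2}
The observed vector $\bY$ agrees with $\bX$ outside a set of at most $k$ cells. This set and the values in it may depend arbitrarily on $\bX$.
\end{assumption}

Clean data correspond to $k=0$. Missing values can be filled in arbitrarily and counted in $k$.

The first theorem does not involve time. For $s,D\ge1$, call a set $\mathcal K$ of positive semidefinite $N\times N$ matrices \emph{$(s,D)$-algebraic} if it is contained in the closure of
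\[
\{Q(\theta)/Q_0(\theta):\ \theta\in\R^s,\ Q_0(\theta)\ne0\},
\]
where $Q_0$ and the entries of $Q$ are real polynomials of degree at most $D$.

\begin{thm}[Algebraic models from one observation]\label{thm-key}
Let $\{\mathcal K_j\}$ be a countable family in which $\mathcal K_j$ is $(s_j,D_j)$-algebraic. Suppose that $\sum_je^{-w_j}\le1$ and
\[
\pen(j)\ge20\kappa^2\{20s_j\log(2D_jN)+w_j\}.
\]
For $y\in\R^N$, let $(\widehat\jmath,\widehat K)$ minimise, to within one and over all $j$ and $K\in\mathcal K_j$,
\[
\Upsilon(j,K)=\sup_{j',\,K'\in\mathcal K_{j'}}\{T(K',K;y)-\pen(j')\}+\pen(j).
\]
Let $K_0=W^\top W\in\mathcal K_{j_0}$, where $W\in\R^{m\times N}$ has rank $m$, and let $\zeta\in\R^m$ be $\kappa$-concentrated. For every $x\ge1$, with probability at least $1-4e^{-x}$, simultaneously for all $y\in\R^N$,
\[
\delta^2(K_0,\widehat K)+\pen(\widehat\jmath)\le170\bigl\{\|Wy-\zeta\|^2+(N-m)+\pen(j_0)+\kappa^2x\bigr\}.
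\]
\end{thm}

For a single model containing the precision matrix of a Gaussian vector $y$, take $\zeta=K_0^{1/2}y$. The error is then $O\{s\log(2DN)\}$. The theorem applies equally to non-stationary series, random fields and variance component models.

\begin{thm}[Oracle inequality for the spectral density]\label{thm-main}
Under Assumptions~\ref{assump-1} and~\ref{assump-2}, for all $n\ge2$ and $p\ge1$, the output of Algorithm~\ref{alg-1} satisfies
\[
\E\,\mathcal L(\widehat f,f)\le C\inf_g\Bigl[\mathcal B(f,g)+\kappa^2\,\frac{\{\size(g)+k\}\log(2np)}{n}\Bigr],
\]
where the infimum is over all rational spectral densities. If $f$ is rational, then for every $x\ge1$, with probability at least $1-4e^{-x}$,
\[
\mathcal L(\widehat f,f)\le C\kappa^2\,\frac{\{\size(f)+k\}\log(2np)+x}{n}.
\]
\end{thm}

The bound does not involve the magnitudes of the coefficients, the positions of poles and zeros, or any mixing rate. The realisation need not be identifiable. If $f$ has size $O(pd)$ and $k=0$, the error per series is $O\{d\log(np)/n\}$, so $p$ may be exponentially large in $n/d$.

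The proof has three steps. We first show that $T(K_0,K;y)$ is at least a multiple of $\delta^2(K_0,K)$, up to a complexity term, uniformly over an algebraic model. The model may be unbounded, but the quadratic forms in $T$ make up a bounded algebraic set, which has a small net. Next, the filters \eqref{eq-filter} turn the approximation error into a small value of $\|Wy-\zeta\|^2$. This works because $v^*gv$ is a non-negative trigonometric polynomial of degree less than $n$, and so cannot have tall narrow peaks. Finally, $K_\gamma$ is a low rank perturbation of a matrix that is block diagonal in a Fourier basis. Since $\delta^2$ is insensitive to such perturbations, however large their norm, the bound transfers to the frequency domain.

\begin{thm}[Lower bound]\label{thm-lower}
There are absolute constants $c,C_0>0$ such that, whenever $C_0p\le s\le np$,
\[
\inf_{\widetilde f}\ \sup_f\ \E\,\mathcal L(\widetilde f,f)\ge c\,\frac{s\log(enp/s)}{n}.
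\]
The infimum is over all estimators based on clean data. The supremum is over centred stationary Gaussian series with $\size(f)\le s$ and $I\preceq f\preceq3I$.
\end{thm}

Hence the minimax risk over densities of size at most $s$ is of exact order $s\log(np)/n$ when $p\le n^b$ and $C_0p\le s\le pn^{1-\varepsilon}$, for fixed $b,\varepsilon>0$. The order is the same with and without eigenvalue bounds.

For $k\ge n$, the outlier term in Theorem~\ref{thm-main} is also necessary up to the logarithm. The adversary can erase $\min(p,\lfloor k/n\rfloor)$ entire components of a white noise, and then variances $1$ and $3$ for these components cannot be told apart.

\section{Examples}\label{sec-examples}

Algorithm~\ref{alg-1} is not practical, so we illustrate the theory by its consequences and report no simulations. Write $\ell_n=\log(2np)/n$. Let $a$ and $b$ be $p\times p$ real matrix polynomials whose determinants are not identically zero, and let $\Lambda$ be a $p\times r$ real matrix polynomial, with $0\le r\le p$. Suppose that they have degree at most $L$, and $s_0$ non-zero coefficients in total. Consider
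\begin{equation}\label{eq-model}
f=a^{-1}\bigl\{bf_0b^*+\Lambda\diag(\varphi_1,\ldots,\varphi_r)\Lambda^*\bigr\}(a^*)^{-1},
\end{equation}
where $f_0$ is positive definite almost everywhere. Let $S$ denote either $f_0$ or $f_0^{-1}$.

\begin{prop}\label{prop-models}
Suppose that Assumptions~\ref{assump-1} and~\ref{assump-2} and \eqref{eq-model} hold.
\begin{itemize}
\item[(a)] If every $\varphi_l=1$, and $S$ is a trigonometric polynomial of degree at most $L$ with $s_1$ non-zero coefficients, then
\[
\E\,\mathcal L(\widehat f,f)\le C\kappa^2\{s_0+s_1+p(L+1)+k\}\ell_n .
\]
\item[(b)] Suppose that $S\succeq\mu I$, that $S$ is periodic and $\alpha$-H\"older in operator norm with constant $H$, for some $\alpha>0$, and that each row of $S$ has at most $d$ entries that are not identically zero. Suppose that each $\varphi_l$ is either $1$ or $|1-z|^{-2\eta_l}$, with $0<\eta_0\le\eta_l<1/2$. Then
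\[
\E\,\mathcal L(\widehat f,f)\le C'\kappa^2\Bigl[p(d\ell_n)^{2\alpha/(2\alpha+1)}+\{s_0+p(L+1)+r\log^2(2n)+k\}\ell_n\Bigr],
\]
where $C'$ depends only on $\alpha$, $H/\mu$ and $\eta_0$.
\end{itemize}
\end{prop}

Taking $a=b=I$ and $r=0$ gives sparse spectral densities and sparse inverses. Part (a) allows hubs, and allows the inverse to be singular at some frequencies. Taking $f_0$ constant gives sparse VARMA models with sparse innovation covariance or precision, including unit roots and non-invertible moving averages. Taking $r>0$ adds dynamic factors, with no condition on their strength, eigengaps or incoherence. Part (b) gives the usual nonparametric rate, up to a logarithm, in the presence of all these features and of long memory.

Passing to a submatrix does not increase size. Hence the bound in (a) also holds when only some of the $p$ series are observed, which covers sparse state-space models and graphical models with latent series. The same $\widehat f$ attains all these bounds without knowing which model holds.

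We finish with the quantities studied by \cite{Fiecas19}. Let $\Theta=f^{-1}$. For a positive definite $A$ with diagonal part $D_A$, put $\rho(A)=D_A^{-1/2}AD_A^{-1/2}$. The partial coherences are the squared moduli of the off-diagonal entries of $\rho(\Theta)$.

\begin{prop}\label{prop-pc}
Let $M$ be known. From $\widehat f$ one can construct estimators $\widetilde\Theta$ with the following properties.
\begin{itemize}
\item[(a)] If $\|\Theta\|\le M$ almost everywhere, then $\int\|\widetilde\Theta-\Theta\|_\F^2\le48M^2\mathcal L(\widehat f,f)$.
\item[(b)] If $\|\rho(\Theta)\|\le M$ almost everywhere, then $\int\|\rho(\widetilde\Theta)-\rho(\Theta)\|_\F^2\le CM^4\mathcal L(\widehat f,f)$.
\end{itemize}
\end{prop}

The condition in (b) holds with $M=d$ whenever $\Theta$ has at most $d$ non-zero entries per row. For a graph of bounded degree, the partial coherences are thus estimated at the rates of Proposition~\ref{prop-models}, with no further condition on the eigenvalues of $f$.

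\section*{Appendix}

We begin with two elementary lemmas, and then prove the results in the order stated. For a Hermitian matrix $A$, let $\iota(A)$ be its number of positive eigenvalues. Recall that $\iota(A+A')\le\iota(A)+\iota(A')$.

\begin{lemma}\label{lem-loss}
\begin{itemize}
\item[(a)] For positive definite matrices, $\delta^2(A,A'')\le4\delta^2(A,A')+4\delta^2(A',A'')$ and $\delta^2(A,A')\le2\beta(A,A')$.
\item[(b)] For Hermitian positive semidefinite matrices,
\[
|\delta^2(K,K')-\delta^2(J,J')|\le2\{\rank(K-J)+\rank(K'-J')\}.
\]
\item[(c)] If $A=\sum_lM_lA_lM_l^*$ and $A'=\sum_lM_lA_l'M_l^*$, with $A$, $A'$, $A_l$ and $A_l'$ positive definite, then $\beta(A,A')\le\sum_l\beta(A_l,A_l')$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\nu_{A,A'}(u)$ count the eigenvalues $\lambda$ of $A^{-1}A'$ with $|\log\lambda|>u$, and let $\psi(u)=\tanh^2(u/2)$. Then $\delta^2(A,A')=\int_0^\infty\nu_{A,A'}\,d\psi$. Apply the subadditivity of $\iota$ to
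\[
A''-e^uA=(A''-e^{u/2}A')+e^{u/2}(A'-e^{u/2}A),
\]
and to the same identity with $A$ and $A''$ exchanged. This gives $\nu_{A,A''}(u)\le\nu_{A,A'}(u/2)+\nu_{A',A''}(u/2)$. The first claim follows because $\psi(2u)\le4\psi(u)$. The second follows from $(\sqrt\lambda+1)^2\le2(\lambda+1)^2$.

(b) By simultaneous diagonalisation as in \eqref{eq-diag} and Sylvester's law of inertia,
\[
\delta^2(K,K')=\int_0^12t\bigl[\iota\{K'-K-t(K+K')\}+\iota\{K-K'-t(K+K')\}\bigr]\,dt .
\]
Replacing $(K,K')$ by $(J,J')$ changes each count by at most the sum of the two ranks.

(c) We use the formula
\[
\beta(A,A')=\min\{\|A'^{-1/2}(F-F')\|_\F^2:\ FF^*=A,\ F'F'^*=A'\}.
\]
To see it, note that $P=A'^{-1/2}F$ has singular values $\sqrt{\lambda_i}$ and that $U=A'^{-1/2}F'$ has orthonormal rows. Therefore $\Re\tr(PU^*)\le\sum_i\sqrt{\lambda_i}$, with equality when $U=(PP^*)^{-1/2}P$. Now take optimal pairs $(F_l,F_l')$, and form $F$ and $F'$ from the column blocks $M_lF_l$ and $M_lF_l'$. Since $\|A'^{-1/2}M_lA_l'^{1/2}\|\le1$, the claim follows.
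\end{proof}

\begin{lemma}\label{lem-size}
Size is subadditive over block diagonal sums. Whenever they are defined, $FF'$ and $F+F'$ have size at most $C\{\size(F)+\size(F')\}$, and $F^{-1}$ and $F^*$ have size at most $C\size(F)$. A $p_1\times p_2$ Laurent polynomial with powers between $-L$ and $L$ and with $s$ non-zero coefficients has size at most $C\{s+(p_1+p_2)(L+1)\}$.
\end{lemma}

\begin{proof}
Block diagonal sums are immediate. Write $F=E^\top\Phi^{-1}J$ and $F'=E'^\top\Phi'^{-1}J'$, where $E$, $J$, $E'$ and $J'$ consist of columns of identity matrices. The pencils
\[
\begin{pmatrix}\Phi&-JE'^\top\\0&\Phi'\end{pmatrix},\qquad\begin{pmatrix}\Phi&J\\-E^\top&0\end{pmatrix},\qquad\begin{pmatrix}I&-M_0-zM_1\\0&I\end{pmatrix}
\]
realise $FF'$, $F^{-1}$ and $M_0+zM_1$, respectively. Next, $F+F'=(I\ \ I)\diag(F,F')(I\ \ I)^\top$, and on the unit circle $F^*=zJ^\top(\Phi_1^\top+z\Phi_0^\top)^{-1}E$.

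The block bidiagonal pencil with $I$ on the diagonal and $-zI$ below it realises $(I,zI,\ldots,z^{2L}I)^\top$ and its blocks. A Laurent polynomial is the product of its row of coefficient matrices, this column, and $(z^LI)^{-1}$.
\end{proof}

For $W\in\R^{m\times N}$ of rank $m$ and $K_0=W^\top W$, define
\[
\Delta(K)=I_m-2W(K_0+K)^+W^\top .
\]
This is a symmetric matrix with eigenvalues in $[-1,1]$.

\begin{lemma}\label{lem-net}
If $\mathcal K$ is $(s,D)$-algebraic, then $\{\Delta(K):K\in\mathcal K\}$ contains a $1/N$-net in Frobenius norm with at most $(2DN)^{20s}$ elements.
\end{lemma}

\begin{proof}
We use the bound of \cite{Warren68}, in the form of \citet[Theorem~6.2.1]{Matousek02}. It implies that $M$ real polynomials of degree at most $D'$ in $s'\ge2$ variables take at most $(50D'M)^{s'}$ sign patterns in $\{-,0,+\}^M$.

The range of $W^\top$ lies in that of $K_0+K$. Hence $\Delta(K)$ is the limit of $I-2W(K_0+K+\eta I)^{-1}W^\top$ as $\eta\downarrow0$. For fixed $\eta>0$ this expression is continuous at every positive semidefinite $K$. Substituting $K=Q(\theta)/Q_0(\theta)$ and using Cramer's rule, we see that every $\Delta(K)$ is a limit of values of a map $P(\theta,\eta)/P_0(\theta,\eta)$. Here $P_0$ and the entries of $P$ are polynomials of degree at most $N(D+1)$ in $s+1$ variables. We may restrict to values whose entries lie in $[-2,2]$.

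Group these values by the signs of $P_0$ and of $P_{ab}-lN^{-2}P_0$, for all entries $(a,b)$ and all integers $|l|\le2N^2$. There are at most $6N^4$ polynomials, and so at most $(600DN^5)^{s+1}\le(2DN)^{20s}$ groups. Within a group each entry varies by at most $N^{-2}$, so the closure of a group has Frobenius diameter at most $1/N$. These finitely many closures cover all the $\Delta(K)$. Choose one $\Delta(K)$ from each closure that contains one.
\end{proof}

\begin{lemma}\label{lem-test}
Let $\mathcal K$ be $(s,D)$-algebraic, let $\zeta\in\R^m$ be $\kappa$-concentrated, and let $x\ge1$. Put $x'=x+20s\log(2DN)$. With probability at least $1-4e^{-x}$, for all $K\in\mathcal K$ and all $y\in\R^N$,
\[
T(K_0,K;y)\ge\tfrac18\delta^2(K_0,K)-5\|Wy-\zeta\|^2-(N-m)-10\kappa^2x'.
\]
\end{lemma}

\begin{proof}
Diagonalise $(K_0,K)$ as in \eqref{eq-diag}. Exactly $m$ indices have $a_i>0$. The other columns of $WS$ vanish, and these $m$ columns form a matrix $U\diag(\sqrt{a_i})$ with $U$ orthogonal. Hence $\Delta=\Delta(K)=U\diag(h_i)U^\top$, and $b_i=(1+h_i)/2$ on these indices. Let $r_1\le N-m$ count the indices with $a_i=0$ and $b_i=1$, and put $B=\Delta(I+\Delta)/2$. Then
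\[
T(K_0,K;y)=(Wy)^\top B(Wy)-\tfrac12\tr\Delta-\tfrac12r_1,\qquad\delta^2(K_0,K)=\|\Delta\|_\F^2+r_1 .
\]
Write $Wy=\zeta+e$. Since $\|B\|\le1$ and $B^2\preceq\Delta^2$,
\[
(Wy)^\top B(Wy)\ge\zeta^\top B\zeta-\tfrac14\|B\zeta\|^2-5\|e\|^2\ge\zeta^\top A\zeta-5\|e\|^2,\qquad A=\tfrac12\Delta+\tfrac14\Delta^2 .
\]
As $\tr A-\frac12\tr\Delta=\frac14\|\Delta\|_\F^2$, we obtain
\begin{equation}\label{eq-T}
T(K_0,K;y)\ge\tfrac14\|\Delta\|_\F^2+(\zeta^\top A\zeta-\tr A)-5\|e\|^2-\tfrac12r_1 .
\end{equation}

Apply \eqref{eq-HW} at level $x'$ to the identity, and to $A'=\frac12\Delta'+\frac14\Delta'^2$ for every $\Delta'$ in the net of Lemma~\ref{lem-net}. Note that $\|A'\|\le1$ and $\|A'\|_\F\le\|\Delta'\|_\F$. With probability at least $1-4e^{-x}$, we have $\|\zeta\|^2/N\le1+2\kappa x'$ and, throughout the net,
\[
|\zeta^\top A'\zeta-\tr A'|\le\kappa(\|\Delta'\|_\F\sqrt{x'}+x')\le\tfrac1{16}\|\Delta'\|_\F^2+5\kappa^2x'.
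\]
Given $\Delta$, choose $\Delta'$ within $1/N$ of it. Then $\|A-A'\|_\F\le1/N$, $|\tr(A-A')|\le1$ and $\|\Delta'\|_\F^2\le2\|\Delta\|_\F^2+2$. Therefore
\[
|\zeta^\top A\zeta-\tr A|\le\tfrac18\|\Delta\|_\F^2+10\kappa^2x'.
\]
Substituting this in \eqref{eq-T} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-key}]
Apply Lemma~\ref{lem-test} to each $\mathcal K_j$, with $x+w_j$ in place of $x$. Put
\[
\varrho=5\|Wy-\zeta\|^2+(N-m)+10\kappa^2x .
\]
With probability at least $1-4e^{-x}$, for all $y$, all $j$ and all $K\in\mathcal K_j$,
\[
T(K_0,K;y)\ge\tfrac18\delta^2(K_0,K)-\tfrac12\pen(j)-\varrho .
\]
By antisymmetry, $\Upsilon(j_0,K_0)\le\varrho+\pen(j_0)$. Using $(j_0,K_0)$ as a competitor in the supremum gives
\[
\Upsilon(\widehat\jmath,\widehat K)\ge\tfrac18\delta^2(K_0,\widehat K)+\tfrac12\pen(\widehat\jmath)-\varrho-\pen(j_0).
\]
Since $\Upsilon(\widehat\jmath,\widehat K)\le\Upsilon(j_0,K_0)+1$, we conclude that
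\[
\delta^2(K_0,\widehat K)+4\pen(\widehat\jmath)\le16\varrho+16\pen(j_0)+8,
\]
which implies the theorem.
\end{proof}

\begin{lemma}\label{lem-filter}
Let $\gamma=(\Phi,O)$ and $\gamma'=(\Phi',O')$ be candidates, with $g=g_\Phi$ and $g'=g_{\Phi'}$.
\begin{itemize}
\item[(a)] $m=\dim\mathcal V_\gamma\ge N-s(\Phi)-|O|$.
\item[(b)] An orthonormal basis of $\mathcal V_\gamma$ satisfies $\sum_jg^{1/2}v_jv_j^*g^{1/2}\preceq2nI_p$ for almost every $\omega$.
\item[(c)] $n\mathcal L(g,g')\le\delta^2(K_\gamma,K_{\gamma'})+2\{s(\Phi)+|O|+s(\Phi')+|O'|\}$.
\item[(d)] Fix $O$, the dimension $q$, and the positions of the $s$ non-zero entries of $\Phi$. The resulting set of matrices $K_\gamma$ is $(s+1,8N^4)$-algebraic.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In \eqref{eq-filter} there are $q(n-1)$ unknowns and $(q-p)n+|O|$ linear constraints. The map $u\mapsto v$ is injective because $\det\Phi\not\equiv0$. Hence $m\ge N-q-|O|$.

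(b) Let $v=\sum_jc_jv_j$ for a complex unit vector $c$. Then $v^*gv$ is a non-negative trigonometric polynomial of degree at most $n-1$ with integral one. Its coefficients have modulus at most one, so $\|g^{1/2}v\|^2\le2n$ at every $\omega$ where $\Phi$ is invertible and $g$ is positive definite. Taking the supremum over $c$ gives the claim.

(c) For $\phi\in[0,1/n]$ put $\omega_l=\phi+l/n$, $0\le l<n$, and define a Hermitian matrix $G_\phi$ on $\mathbb C^N$ by
\[
v^*G_\phi v=\frac1n\sum_l(v^*gv)(\omega_l).
\]
Define $G'_\phi$ from $g'$ in the same way. For almost every $\phi$ both matrices are positive definite. The same unitary Fourier matrix makes them block diagonal, with blocks $g(\omega_l)$ and $g'(\omega_l)$. Hence
\[
\delta^2(G_\phi^{-1},G_\phi'^{-1})=\sum_l\delta^2\{g(\omega_l),g'(\omega_l)\}.
\]
For $v,v'\in\mathcal V_\gamma$, the function $v^*gv'$ is a trigonometric polynomial of degree less than $n$. Its average over the $\omega_l$ therefore equals its integral, and so $W_\gamma G_\phi W_\gamma^\top=I_m$. It follows that $G_\phi^{1/2}K_\gamma G_\phi^{1/2}$ is an orthogonal projection of rank $m$, and that $G_\phi^{-1}-K_\gamma$ has rank $N-m$. The same holds for $\gamma'$. Apply Lemma~\ref{lem-loss}(b) and part (a), and average over $\phi$.

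(d) Let $\theta\in\R^s$ list the non-zero entries. Regard $u$ as a vector of dimension $n'=q(n-1)\le N^2$. Write the constraints as $Mu=0$, the filter as $v=Vu$, and the sequence formed by the first $p$ coordinates of $u$ as $Eu\in\R^N$. The matrices $M$ and $V$ are linear in $\theta$, and $E$ is constant. On $\ker M$ we have $\langle Vu,Vu'\rangle_g=u^\top V^\top Eu'$, which is an inner product. With $\Pi$ the orthogonal projection onto $\ker M$, this gives
\[
K_\gamma=V\Pi(\Pi V^\top E\Pi+I-\Pi)^{-1}\Pi V^\top .
\]
Replace $\Pi$ by $\Pi_\tau=(I+\tau M^\top M)^{-1}$, which tends to $\Pi$ as $\tau\to\infty$. The result is a rational function of $(\theta,\tau)$ that tends to $K_\gamma$. To bound its degree, write $\Pi_\tau=A/a_0$, with $A$ and $a_0$ of degree at most $3n'$. The matrix to be inverted is then $B/a_0^2$, with $B$ of degree at most $6n'+1$. The function equals $VA\adj(B)AV^\top/\det B$, whose numerator and denominator have degree at most $8n'^2\le8N^4$.
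\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Group the candidates into the models of Lemma~\ref{lem-filter}(d). The number of models with $s(\Phi)=s$ and $|O|=o$ is at most $s(2s^2)^sN^o\le(2N)^{3s+o}$. The weights $w=5(s+o)\log(2N)$ therefore satisfy $\sum e^{-w}\le1$. Also $20(s+1)\log(16N^5)\le200s\log(2N)$. Hence the penalty in Algorithm~\ref{alg-1} meets the condition of Theorem~\ref{thm-key}, and $\widehat\gamma$ is an estimator of the kind considered there.

Fix a rational spectral density $g$ with $\mathcal B(f,g)<\infty$, and a realisation $\Phi$ with $s(\Phi)=\size(g)=s$. Since $\mathcal L\le p=N/n$, we may assume that $s,k\le N$. Let $v_1,\ldots,v_m$ be an orthonormal basis of $\mathcal V_{(\Phi,\emptyset)}$, and let $W$ have rows $v_j^\top$. Put
\[
\Gamma=g^{1/2}(g^{-1/2}fg^{-1/2})^{-1/2}g^{-1/2}\Psi .
\]
Then $\Gamma(-\omega)=\overline{\Gamma(\omega)}$, $\Gamma\Gamma^*=g$ and $\|g^{-1/2}(\Psi-\Gamma)\|_\F^2=\beta(f,g)$. The functions $\Gamma^*v_j$ are orthonormal in $L^2$ and have real coefficients. By Lemma~\ref{lem-filter}(b),
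\[
\sum_j\int\|(\Psi-\Gamma)^*v_j\|^2\le2n\mathcal B(f,g).
\]
In particular $\Psi^*v_j\in L^2$. Assumption~\ref{assump-1} now gives $W\bX=\zeta+e$, where
\[
\zeta_j=\xi[\Gamma^*v_j],\qquad e_j=\xi[(\Psi-\Gamma)^*v_j].
\]
The vector $\zeta$ is $\kappa$-concentrated, and $\E\|e\|^2\le2n\mathcal B(f,g)$.

For each set $O$ of at most $k$ cells, $\mathcal V_{(\Phi,O)}$ is a subspace of $\mathcal V_{(\Phi,\emptyset)}$. Hence $W_{(\Phi,O)}=U_OW$, where $U_O$ has orthonormal rows. Apply Theorem~\ref{thm-key} to $W_{(\Phi,O)}$ and $U_O\zeta$ at level $x+k\log(2N)$. There are at most $(2N)^k$ sets $O$, so all the conclusions hold together with probability at least $1-4e^{-x}$.

On this event, take $y=\bY$ and let $O$ be the set of corrupted cells. The rows of $W_{(\Phi,O)}$ vanish on $O$, so
\[
\|W_{(\Phi,O)}\bY-U_O\zeta\|=\|U_Oe\|\le\|e\|.
\]
Together with Lemma~\ref{lem-filter}(a), this yields
\[
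\delta^2(K_{(\Phi,O)},K_{\widehat\gamma})+\pen(\widehat\gamma)\le C\bigl[\|e\|^2+\kappa^2\{(s+k)\log(2N)+x\}\bigr].
\]
Since $\pen(\widehat\gamma)\ge2\{s(\widehat\Phi)+|\widehat O|\}$, Lemma~\ref{lem-filter}(c) shows that $n\mathcal L(g,\widehat f)$ obeys a bound of the same form.

If $g=f$, then $e=0$, and we have the second claim. In general, integrate over $x$ and use
\[
\mathcal L(\widehat f,f)\le4\mathcal L(\widehat f,g)+8\mathcal B(f,g),
\]
which follows from Lemma~\ref{lem-loss}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
We place narrow peaks at unknown frequencies in unknown components. Put
\[
\nu=\lfloor s/C_0\rfloor\ge p,\qquad\lambda=\log(np/\nu),\qquad J=\lceil An/\lambda\rceil,\qquad w=1/(4J),
\]
where $C_0\ge e$ and $A$ are large absolute constants. Then $1\le\lambda\le n$ and $J\le(A+1)n/\lambda$. Let $\theta_j=(2j-1)w$ for $1\le j\le J$. The points $\pm\theta_j$ are equally spaced on the circle $\R/\mathbb Z$, with spacing $2w$. Define
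\[
b_\theta(\omega)=\frac{w^2}{|1-(1-w)\exp\{\imath2\pi(\theta-\omega)\}|^2}.
\]
If $t$ is the circular distance from $\omega$ to $\theta$, then $w^2/(w^2+40t^2)\le b_\theta(\omega)\le w^2/(w^2+12t^2)$. Also $\int b_\theta\le w$. It follows that the sum of all the $b_{\pm\theta_j}$ is at most $2$. Within distance $w/10$ of $\theta_j$, we have $b_{\theta_j}\ge0.7$, while the other terms sum to at most $0.1$.

For a set $\mathcal S$ of $\nu$ pairs $(i,j)\in\{1,\ldots,p\}\times\{1,\ldots,J\}$, let
\[
f_{\mathcal S}=I+\sum_{(i,j)\in\mathcal S}(b_{\theta_j}+b_{-\theta_j})\boldsymbol e_i\boldsymbol e_i^\top ,
\]
where the $\boldsymbol e_i$ are the coordinate vectors. Then $I\preceq f_{\mathcal S}\preceq3I$. We can write $f_{\mathcal S}=I+EDE^\top$, where $E$ has $\nu$ non-zero entries and $D$ is diagonal with $\nu$ real rational entries of bounded degree. By Lemma~\ref{lem-size}, $\size(f_{\mathcal S})\le C_0\nu\le s$ if $C_0$ is large enough. The bounds near the peaks give
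\[
\mathcal L(f_{\mathcal S},f_{\mathcal S'})\ge cw|\mathcal S\triangle\mathcal S'|.
\]

Let $\Sigma_{\mathcal S}\succeq I$ be the covariance matrix of $\bX$ under $f_{\mathcal S}$. Its Kullback--Leibler divergence from white noise satisfies
\[
\mathrm{KL}\{N(0,\Sigma_{\mathcal S})\,\|\,N(0,I)\}\le\tfrac14\|\Sigma_{\mathcal S}-I\|_\F^2\le\frac n4\int\|f_{\mathcal S}-I\|_\F^2\le n\nu w\le\frac{\nu\lambda}{4A}.
\]
On the other hand, $pJ/\nu\ge Ae^\lambda/\lambda\ge Ae^{\lambda/2}\ge4$. By \citet[Lemma~4.10]{Massart07}, there are $M$ sets $\mathcal S$ whose pairwise symmetric differences have more than $\nu/2$ elements, with
\[
\log M\ge0.2\,\nu\log(pJ/\nu)\ge0.1\,\nu\lambda+0.2\log A .
\]
For large $A$, Fano's inequality shows that every rule for identifying $\mathcal S$ in this family errs with probability at least $1/2$ for some $\mathcal S$. By Lemma~\ref{lem-loss}(a), the minimax risk is then at least $cw\nu$. This is at least $c'\nu\lambda/n\ge c''s\log(enp/s)/n$.
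\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-models}]
In (a), Lemma~\ref{lem-size} gives $\size(f)\le C\{s_0+s_1+p(L+1)\}$. Take $g=f$ in Theorem~\ref{thm-main}.

In (b), constants may depend on $\alpha$, $H/\mu$ and $\eta_0$. We may assume that $n$ is large and $d\ell_n$ is small, since otherwise the bound exceeds $p$. Let $J=\lceil(d\ell_n)^{-1/(2\alpha+1)}\rceil$, and let $S_J$ be the de la Vall\'ee Poussin mean of $S$ of order $J$. It is Hermitian, has degree less than $2J$, and keeps the zero entries of $S$. Jackson's theorem, applied to each quadratic form of $S$, gives $\|S-S_J\|\le C\mu J^{-\alpha}\le\mu/2$. Let $g_0$ be $S_J$ or $S_J^{-1}$, according to the choice of $S$. Then
\[
\mathcal B(f_0,g_0)\le CpJ^{-2\alpha},\qquad\size(g_0)\le CpdJ .
\]

Next let $\varphi=x^{-\eta}$, where $x=|1-z|^2\le4$ and $\eta_0\le\eta<1/2$. We have
\[
\varphi=\frac{\sin(\pi\eta)}{\pi}\int_{-\infty}^\infty\frac{e^{(1-\eta)u}}{x+e^u}\,du .
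\]
The integrand is analytic in $|\Im u|\le\pi/2$, where its modulus is at most $\sqrt2$ times its value at $\Re u$. By \citet[Theorem~5.1]{Trefethen14}, the trapezoidal rule with step $h$ has relative error at most $2\sqrt2/(e^{\pi^2/h}-1)$. Take $h=1/\log(2n)$, and keep the $O\{\log^2(2n)\}$ nodes with $|u|\le C\log(2n)$. For large $C$, the discarded nodes on the right contribute at most $1/n$, and those on the left at most $n^{-3}/x$.

Let $\psi$ be the sum of the retained terms plus $n^{-3}/x$. Then $\size(\psi)\le C\log^2(2n)$ and
\[
(1-C/n)\varphi\le\psi\le(1+C/n)\varphi+n^{-3}/x .
\]
Thus $|\varphi/\psi-1|\le C/n$ for $|\omega|\ge1/n$, and $\varphi/\psi\le2$ elsewhere. Hence $\mathcal B(\varphi,\psi)\le C/n$.

Define $g$ by \eqref{eq-model}, replacing $f_0$ by $g_0$ and each non-constant $\varphi_l$ by its approximant. Lemma~\ref{lem-loss}(c) gives $\mathcal B(f,g)\le C(pJ^{-2\alpha}+r/n)$. Lemma~\ref{lem-size} gives $\size(g)\le C\{s_0+p(L+1)+pdJ+r\log^2(2n)\}$. The result follows from Theorem~\ref{thm-main}.
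\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-pc}]
Let $\mathcal C$ be the set of positive definite matrices that satisfy the assumed constraint. It is closed in the positive definite cone. At each frequency, choose $\widetilde\Theta\in\mathcal C$ that minimises $\delta^2(\cdot,\widehat f^{-1})$ to within a factor of two. Lemma~\ref{lem-loss}(a) gives $\delta^2(\widetilde\Theta,\Theta)\le12\delta^2(\widehat f,f)$. Recall that
\[
\delta(A,A')=\|(A+A')^{-1/2}(A-A')(A+A')^{-1/2}\|_\F .
\]
In (a) we have $\widetilde\Theta+\Theta\preceq2MI$, and the claim follows.

In (b), note that $M\ge1$. Let $A,A'\in\mathcal C$, and put $D=D_A+D_{A'}$, $U=(D^{-1}D_A)^{1/2}$ and $U'=(D^{-1}D_{A'})^{1/2}$. Since $A+A'\preceq MD$, the matrix
\[
E=D^{-1/2}(A-A')D^{-1/2}=U\rho(A)U-U'\rho(A')U'
\]
satisfies $\|E\|_\F\le M\delta(A,A')$. Its diagonal is $2U^2-I=I-2U'^2$. Hence $U$ and $U'$ are both within $\|E\|_\F$ of $2^{-1/2}I$ in Frobenius norm. It follows that $\|U\rho(A)U-\rho(A)/2\|_\F\le2M\|E\|_\F$, and likewise for $A'$. Therefore
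\[
\|\rho(A)-\rho(A')\|_\F\le10M^2\delta(A,A').
\]
Take $A=\widetilde\Theta$ and $A'=\Theta$, square, and integrate.
\end{proof}

\end{document}
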